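\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,etoolbox}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\AtEndEnvironment{example}{\null\hfill$\diamond$}
\AtEndEnvironment{remark}{\null\hfill$\diamond$}
\AtEndEnvironment{definition}{\null\hfill$\diamond$}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Hel}{\operatorname{Hel}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cR}{{\mathcal R}}
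\newcommand{\cT}{{\mathcal T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}
\title{Normal Distribution of the Tiling Twist in the Bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The twist of a 3D domino tiling is an integer which, by a theorem of Khesin
and Saldanha, is the helicity of a divergence-free field. We study its
distribution when all three dimensions of the region are large.
For a uniformly random tiling of zero flux of the torus of side $N$, we prove
that the twist has variance of exact order $N^3$, and that its most likely value
is $0$, with probability of exact order $N^{-3/2}$.
We then prove a local central limit theorem for the twist in large boxes with
typical boundary conditions. This is the bulk version of a conjecture of Saldanha.
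No decay of correlations is used: the proofs rest on the fact that
helicity changes sign in a mirror.
\end{abstract}

\footnotetext{2020 {\em Mathematics Subject Classification}.
Primary 05B45; Secondary 60F05, 82B20, 52C22.
{\em Keywords and phrases:} random tilings, dimers, twist, helicity,
reflection positivity, central limit theorem.}

\section{Introduction}

The twist of a 3D domino tiling was introduced in \cite{MS} and extended to
cubiculated manifolds in \cite{FKMS}. It is preserved by a \textit{flip},
which turns a pair of parallel dominoes, and changes by $\pm1$ under a
\textit{trit}, which rearranges three dominoes inside a $2\times2\times2$ cube.
Khesin and Saldanha \cite{KS} identified it with the helicity of a vector field
built from the tiling.

How is the twist distributed among the tilings of a large region?
Saldanha conjectured \cite[Conjecture 1.1]{Sa} that for a uniformly random tiling of the
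$L\times M\times N$ box, $\Tw/\sqrt{LMN}$ tends to a normal law as
$\min(L,M,N)\to\infty$. He proved a local central limit theorem for
cylinders with a fixed base and growing height, where the floors form
a path in a fixed finite graph.
When all three sides grow there is no such reduction. A large deviation principle is
available \cite{CSW}, but we are not aware of any earlier result giving even the
order of magnitude of a typical twist. There are two difficulties.
The model has no known exact solution, and its correlations are
predicted to decay like $|x|^{-3}$ \cite{HKMS}, which is not summable.
Moreover, helicity is not a sum of local terms.

In this paper we find the order of magnitude on the torus, and we prove
the normal law for boxes whose boundary is typical rather than flat.

\medskip

Let $N\ge8$ be even, let $\cT_0(N)$ be the set of tilings of $\RR^3/(N\ZZ)^3$
of zero flux, and let $\PP_N$ be the uniform measure on it.
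On $\cT_0(N)$ the twist is an integer. We normalize it to vanish on mirror symmetric
tilings, so that its mean is zero. The letters $c,C$ denote positive absolute
constants, which may change from line to line.

\begin{theo}\label{theo:variance}
For every even $N\ge8$,
\[
cN^3\le \EE_N[\Tw^2]\le CN^3,\qquad
cN^{-3/2}\le \PP_N(\Tw=0)=\max_k\PP_N(\Tw=k)\le CN^{-3/2}.
\]
The probability that two independent tilings have the same twist also lies between
$cN^{-3/2}$ and $CN^{-3/2}$.
\end{theo}

A \textit{bulk state} is a probability measure on tilings of $\RR^3$ which is a
weak limit of the measures $\PP_N$ along some sequence $N\to\infty$.
Bulk states exist by compactness.
Given a tiling $\bt$ and a box $B$ of volume $|B|$, let $\cR_B(\bt)$ be the union
of the dominoes of $\bt$ contained in $B$. This region is the box $B$ with some
cubes of its outer layer removed. When $\bt$ is random, we think of it as a box with
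a typical boundary condition.

Now fix the dominoes outside $\cR_B(\bt)$ and choose a tiling of $\cR_B(\bt)$
uniformly at random. Its twist is defined up to an additive constant, as a relative
helicity (see Section~\ref{section:twist}). Let $\lambda_B$ be the law of this twist
minus its mean, and let $V_B$ be its variance. The law $\lambda_B$ lives on
a coset of $\ZZ$. Summing over that coset, put
\[
d_B(s)=\sum_k\left|\lambda_B(k)-\frac1{s\sqrt{2\pi|B|}}\,
\exp\Big(-\frac{k^2}{2s^2|B|}\Big)\right|,\qquad s>0 .
\]
Both $V_B$ and $d_B(s)$ are functions of the boundary condition.
We write $B\to\infty$ when all three sides of $B$ tend to infinity, at arbitrary
rates. The main theorem says that for most boundary conditions the twist
is close to a normal variable in total variation.

\begin{theo}\label{theo:main}
Let $\mu$ be a bulk state. There is a translation invariant random variable $\sigma$,
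with $\sigma\ge c$ and $\EE_\mu[\sigma^2]\le C$, such that as $B\to\infty$
\[
V_B/|B|\to\sigma^2\ \text{ in } L^1(\mu),\qquad
d_B(\sigma)\to0\ \text{ in $\mu$-probability}.
\]
\end{theo}

If $\mu$ is ergodic then $\sigma$ is a constant. The theorem does not require
ergodicity, or uniqueness of the bulk state.
There is also a version in a finite torus, which reaches cubes whose side is a
fixed fraction of $N$. Let $Q_\ell$ denote the cube of side $\ell$.

\begin{theo}\label{theo:finite}
For every $\epsilon>0$ there is $K$ with the following property. For every even $N\ge8$,
all but at most $K$ of the cubes $B=Q_{2^j}$ with $2^j<N$ satisfy
\[
\PP_N\Big(\inf_{s\ge c}d_B(s)>\epsilon\Big)\le\epsilon .
\]
\end{theo}

Two cases remain open: boxes with a flat boundary, as in the original conjecture,
and the normal law for the twist of the whole torus.
See Remark~\ref{remark:open}.

\medskip

The central step is the upper bound in Theorem~\ref{theo:variance}.
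The measure $\PP_N$ is reflection positive: an observable on one side of a mirror is
nonnegatively correlated with its mirror image. Helicity is odd under \emph{every} mirror,
so the helicities of two distant regions placed symmetrically are nonpositively correlated.
This sign replaces decay of correlations (Lemma~\ref{lemma:odd}).
To deal with the long range of helicity, we split it into scales
and estimate each scale by a Gaussian bound for the current of the tiling
(Proposition~\ref{prop:gauss}). Once the variance per unit volume is bounded,
superadditivity shows that nearly all of it comes from retiling small
cubes, and these are conditionally independent.

Reflection positivity and Gaussian domination are the method of \cite{FSS}.
For dimers, reflection positivity goes back to \cite{HL}. It was used in
\cite{Ta,QT} to study monomer correlations and double-dimer loops; see also \cite{KTW}.
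Our Gaussian bound concerns the current instead, and is proved with Lieb's form of
the transfer matrix \cite{Li}. The splitting into scales is a variant of \cite{Ba}.
Central limit theorems without mixing for conditionally centered fields
appear in \cite{NP,CJ}, and the use of conditional independence to pass from a central
to a local limit theorem follows \cite{DT}.

\begin{remark}
In \cite{FHNQ,Be}, twisted dimer configurations are related to Hopfions through
a continuous limit. The twist of a \emph{random} tiling arises at the opposite end of the
range of scales. By estimate \eqref{eq:scale} below, scale $r$ contributes a term of
variance $O(N^3/r)$. Thus, up to an arbitrarily small fraction of its standard deviation,
the twist is a weighted count of chiral patterns of bounded size.
\end{remark}

Sections~\ref{section:current} and \ref{section:twist} express the twist as a
quadratic form in the current. Section~\ref{section:mirrors} contains the
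inequalities coming from mirrors. Section~\ref{section:example} studies an example
which supplies all the lower bounds. Theorem~\ref{theo:variance} is proved in
Section~\ref{section:variance}, and Theorems~\ref{theo:main} and \ref{theo:finite}
in Section~\ref{section:main}. The Appendix constructs the splitting into scales.

\section{Domino tilings, current and flux}\label{section:current}

We put the centers of the unit cubes at the points of $\Lambda=(\ZZ/N\ZZ)^3$,
called \textit{sites}. They are the vertices of a cubical complex, whose
$2$-cells we call \textit{plaquettes}. A tiling is a perfect matching of its edge graph.
A \textit{box} is a product of three intervals of sites, each with fewer than $N$
elements, and $Q_\ell=\{0,\dots,\ell-1\}^3$.
The color of a site is $\chi(x)=(-1)^{x_1+x_2+x_3}$, with $+1$ for black.

We identify each cell with its center and use real coefficients.
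A $1$-chain is a triple of functions $\omega_i$, defined on the edges directed by $e_i$.
A $2$-chain is a triple of functions $S_i$, defined on the plaquettes with normal $e_i$.
Set
\[
\delta_jf(y)=f(y+\tfrac12e_j)-f(y-\tfrac12e_j),\qquad
m_jf(y)=\tfrac12\big(f(y+\tfrac12e_j)+f(y-\tfrac12e_j)\big).
\]
These operators commute. For the $\ell^2$ inner product $\langle\cdot,\cdot\rangle$,
the $\delta_j$ are antisymmetric and the $m_j$ are symmetric.
A $1$-chain is a cycle if $\sum_i\delta_i\omega_i=0$, and
$(\partial S)_i=\sum_{j,k}\varepsilon_{ijk}\delta_jS_k$, where $\varepsilon_{ijk}$
is the Levi-Civita symbol.

Given a tiling $\bt$, let $n_i(x)$ be $1$ if $\{x,x+e_i\}$ is one of its dominoes, and $0$ otherwise.

\begin{definition}
The \textit{current} of $\bt$ is the $1$-chain $\omega=\omega_\bt$ given by
$\omega_i(x+\frac12e_i)=\chi(x)(n_i(x)-\frac16)$.
\end{definition}

The current is a cycle, because each site lies in one domino and has six neighbors.
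Its homology class is the relative flux of \cite{KS}, which we simply call the flux.
Thus
\begin{equation}\label{eq:flux}
\bt\in\cT_0(N)\iff \sum_x\chi(x)n_i(x)=0\quad\text{for } i=1,2,3.
\end{equation}
Since $\omega$ is a cycle, all $N$ planes $x_i=\text{const}$ contribute equally to the $i$th sum.
If $g$ is an isometry preserving $\Lambda$, then
\begin{equation}\label{eq:symmetry}
\omega_{g\bt}=\pm g_*\omega_\bt ,
\end{equation}
with the minus sign exactly when $g$ exchanges the colors.
In particular, $\PP_N$ is invariant under $g$.

\section{Twist as a quadratic form}\label{section:twist}

\subsection{Helicity of the current}

The helicity of a null-homologous divergence-free field $\xi$ on the torus is
$\Hel(\xi)=\int(\xi,\curl^{-1}\xi)\,d^3x$. We recall the field $\xi_\bt$ of \cite{KS}.
Each domino contains five narrow pipes, each carrying flux $1/6$. They enter
orthogonally at the centers of the five free faces of the black cube and leave in the same
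way through the white cube. Inside the domino, the field is invariant under
reflection in a coordinate plane through its long axis.
The main theorem of \cite{KS}, applied to the torus, states that
\begin{equation}\label{eq:KS}
\Tw(\bt')-\Tw(\bt)=\Hel(\xi_{\bt'})-\Hel(\xi_\bt)\qquad\text{for }\bt,\bt'\in\cT_0(N).
\end{equation}

We need a lattice version of this formula; compare the linking number formulas in \cite{MS}.
For null-homologous $1$-cycles $\omega=\partial S$ and $\omega'$, put
\[
H(\omega,\omega')=\sum_i\langle S_i,\,m_1m_2m_3\,\omega'_i\rangle .
\]
In words, each plaquette is paired with the average of $\omega'$ over the eight edges
which are perpendicular to it and touch one of its corners.

Let $\rho$ be a smooth radial probability density supported in a small ball. Regard chains as
vector-valued measures, using tangents for edges and normals for plaquettes.
Then $\curl(\rho*S)=\rho*\omega$. Since $\rho*\rho$ gives mass $1/8$ to each octant,
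\[
H(\omega,\omega')=\int(\rho*S,\ \rho*\omega')\,d^3x .
\]
Integration by parts shows that $H$ is symmetric and independent of the choice of $S$.
Also $H(\omega,\omega)=\Hel(\rho*\omega)$.

\begin{prop}\label{prop:form}
For $\bt\in\cT_0(N)$ we have $\Tw(\bt)=H(\omega_\bt,\omega_\bt)$.
Moreover, $\Tw(g\bt)=\det(g)\Tw(\bt)$ for every isometry $g$ preserving $\Lambda$.
\end{prop}

\begin{proof}
Near the boundary of a domino $d$, the field $\rho*\omega_\bt$ consists of ten straight
pipes of flux $1/6$, five entering the black cube and five leaving the white one.
We take the pipes of $\xi_\bt$ to end in exactly this way. Then
$\xi_\bt-\rho*\omega_\bt=\sum_d\eta_d$, where $\eta_d$ is divergence-free and compactly
supported in the interior of $d$. Write $\eta_d=\curl a_d$, with $a_d$ compactly supported there too.
Then
\[
\Hel(\xi_\bt)-\Hel(\rho*\omega_\bt)=\sum_d\int_d(a_d,\ \xi_\bt+\rho*\omega_\bt)\,d^3x .
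\]
On $d$, both fields are invariant under a reflection $g$ of $d$.
Hence $\curl(g_*a_d)=-\eta_d$, and we may replace $a_d$ by $\frac12(a_d-g_*a_d)$.
The integrand is now odd under $g$, so each integral vanishes.

By \eqref{eq:KS}, $\Tw(\bt)-H(\omega_\bt,\omega_\bt)$ is constant.
By \eqref{eq:symmetry}, an isometry $g$ multiplies $H(\omega_\bt,\omega_\bt)$ by $\det g$.
So this quantity vanishes on mirror symmetric tilings, such as the one with dominoes
$\{x,x+e_3\}$, $x_3$ even. Our normalization makes the constant zero.
\end{proof}

\subsection{Relative twist in a box}

Let $\bt,\bt'\in\cT_0(N)$ have currents $\omega,\omega'$. Suppose that
$\omega'-\omega=\partial S$, where $S$ only uses plaquettes with all corners in a set $U$.
By the symmetry of $H$,
\begin{equation}\label{eq:local}
\Tw(\bt')-\Tw(\bt)=\sum_i\langle S_i,\,m_1m_2m_3(\omega_i+\omega_i')\rangle .
\end{equation}
The right side \emph{depends only on the dominoes of $\bt$ and $\bt'$ which meet $U$}.

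Let $B$ be a box, and let $\cF_B$ be the $\sigma$-field generated by the dominoes not contained in $B$.
If we retile $\cR_B(\bt)$, the current changes by a cycle in the contractible complex spanned
by $B$. So the flux stays zero, and \eqref{eq:local} applies with $U=B$.
Consequently, given $\cF_B$, the tiling of $\cR_B$ is uniform, and
\[
X_B=\Tw-\EE_N[\Tw\mid\cF_B]
\]
is a function of the dominoes meeting $B$. Formula \eqref{eq:local} does not involve $N$.
Thus $X_B$ is also defined, almost surely, under a bulk state, and the conditional uniformity
passes to the weak limit. In both settings, $\lambda_B$ and $V_B$ are the conditional law
and the conditional variance of $X_B$ given $\cF_B$.
In the language of \cite{BF,KS}, the dominoes around $\cR_B$ are the common extension
which defines relative helicity. We do not need $\partial\cR_B$ to be a manifold.

\begin{lemma}\label{lemma:additive}
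Consider $\PP_N$ or a bulk state. Let $B_1,\dots,B_m$ be disjoint boxes inside a box $B$, and let
$\cG\supset\cF_B$ be generated by the dominoes contained in none of the $B_i$. Then
\[
X_B=G+\sum_iX_{B_i},
\]
where $G$ is $\cG$-measurable. Given $\cG$, the $X_{B_i}$ are independent,
with laws $\lambda_{B_i}$. In particular,
\begin{equation}\label{eq:pythagoras}
\EE[X_B^2]=\EE[G^2]+\sum_i\EE[X_{B_i}^2].
\end{equation}
Under $\PP_N$, the same holds for disjoint boxes in $\Lambda$, with $\Tw$ in place of $X_B$.
\end{lemma}

\begin{proof}
Given $\cG$, the tilings of the regions $\cR_{B_i}$ are independent and uniform.
Retiling $\cR_{B_i}$ changes $\Tw$, $X_B$ and $X_{B_i}$ by the same amount.
For $j\ne i$ it moves no domino meeting $B_j$, so it leaves $X_{B_j}$ unchanged.
Hence $X_B-\sum_iX_{B_i}$ is $\cG$-measurable. The laws $\lambda_{B_i}$ are centered,
which gives \eqref{eq:pythagoras}.
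\end{proof}

\section{Mirrors and correlation inequalities}\label{section:mirrors}

\subsection{Reflection positivity}

A \textit{mirror} is a map $\theta$ which replaces one coordinate $x_j$ by $a-x_j$, with $a$ odd.
It exchanges the colors. Its fixed planes cut the set of sites into two halves,
which it also exchanges.

\begin{definition}
A probability measure on tilings is \textit{reflection positive} if it is invariant
under translations and mirrors, and $\EE[F\cdot(F\circ\theta)]\ge0$ for every mirror $\theta$
and every bounded real function $F$ of the dominoes meeting one of its halves.
\end{definition}

\begin{lemma}\label{lemma:RP}
The measures $\PP_N$ and $\PP_N(\,\cdot\mid\Tw=0)$, and all bulk states, are reflection positive.
Moreover, $\PP_N(\Tw=k)\le\PP_N(\Tw=0)$ for all $k$.
\end{lemma}

\begin{proof}
Let $\theta$ act on the coordinate $x_j$, and let $U$ be one of its halves.
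A \textit{half-tiling} is a set of disjoint dominoes which meet $U$ and cover $U$.
Its \textit{type} consists of the set of its dominoes which stick out of $U$, and of the two numbers
$\sum_{x\in U}\chi(x)n_i(x)$, $i\ne j$.

Encode a tiling $\bt$ by the pair $(u,v)$ of half-tilings induced by $\bt$ and by $\theta\bt$.
The same dominoes stick out of $u$ and $v$. Since $\theta$ exchanges the colors, condition
\eqref{eq:flux} for $i\ne j$ says that $u$ and $v$ have the same type. For $i=j$ it is a condition
on that type alone. Therefore
\[
\cT_0(N)=\bigsqcup_\tau\ \cU_\tau\times\cU_\tau ,
\]
where $\tau$ runs over certain types and $\cU_\tau$ is the set of half-tilings of type $\tau$.
The sum of $F(u)F(v)$ over this set is a sum of squares. This proves the claim for $\PP_N$.
For bulk states it follows by taking limits for local $F$, and then by approximation in $L^2$.

The difference of two half-tilings $u,v\in\cU_\tau$ is a null-homologous cycle in the complex
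spanned by $U$, which is a $2$-torus times an interval. By \eqref{eq:local},
$\Tw(u,w)-\Tw(v,w)$ does not depend on $w\in\cU_\tau$. Also $\Tw(v,v)=0$ by mirror symmetry.
Comparing $w=v$ with a fixed $w=w_\tau$, we get
\[
\Tw(u,v)=f(u)-f(v),\qquad\text{where } f(u)=\Tw(u,w_\tau).
\]
(This is a discrete form of the additivity of helicity across a plane \cite{BF}.)
Adding $f(u)$ to the type shows that $\{\Tw=0\}$ is also a disjoint union of Cartesian squares,
so the conditioned measure is reflection positive.
Finally, let $b_{\tau,l}$ count the $u\in\cU_\tau$ with $f(u)=l$. The number of tilings of twist $k$
is $\sum_{\tau,l}b_{\tau,l+k}\,b_{\tau,l}\le\sum_{\tau,l}b_{\tau,l}^2$.
\end{proof}

\subsection{Odd densities}

Let $Y$ be a translate of $\Lambda$ by a vector in $(\frac12\ZZ)^3$. Every mirror preserves $Y$.

\begin{definition}
Let $R\ge1$ be an integer. An \textit{odd density of range $R$} is a family of real functions
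$h(y)=h(y;\bt)$, $y\in Y$, such that
\[
h(y+x;\bt+x)=h(y;\bt),\qquad h(\theta y;\theta\bt)=-h(y;\bt)
\]
for all $x\in\Lambda$ and all mirrors $\theta$, and such that $h(y)$ depends only on the dominoes
with both sites within $\ell^\infty$-distance $R$ of $y$.
\end{definition}

The next bound is the one we would have if distant values of $h$ were independent.

\begin{lemma}\label{lemma:odd}
For an odd density of range $R$ and any $y_0\in Y$,
\[
\EE_N\Big[\Big(\sum_{y\in Y}h(y)\Big)^2\Big]\le(14RN)^3\,\EE_N[h(y_0)^2].
\]
\end{lemma}

\begin{proof}
Let $A\subset Y$ lie in a plane $y_j=b$. For $m\in\ZZ/N\ZZ$ put
$Z_m=\sum_{y\in A}h(y+me_j)$ and $\gamma(m)=\EE_N[Z_0Z_m]$.
The sequence $Z_m$ is stationary, so $|\gamma(m)|\le\gamma(0)$.

Suppose that $m+2b$ is even. Then $x_j\mapsto 2b+1+m-x_j$ is a mirror $\theta$, and
\[
(Z_0+Z_1)\circ\theta=-(Z_m+Z_{m+1}).
\]
If $2R+1<m<N-2R-1$, the function $Z_0+Z_1$ depends only on dominoes in one half of $\theta$.
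Reflection positivity then gives
\[
\gamma(m-1)+2\gamma(m)+\gamma(m+1)\le0 .
\]
There are at most $4R+3\le7R$ other values of $m$, and for them the left side is at most $4\gamma(0)$.
Summing over all $m$ of the chosen parity yields $2\sum_m\gamma(m)\le28R\,\gamma(0)$, that is,
\[
\EE_N\Big[\Big(\sum_mZ_m\Big)^2\Big]\le14RN\,\EE_N[Z_0^2].
\]
Apply this three times: with $A$ a point and $j=1$, then with $A$ the resulting line and $j=2$,
and then with $A$ the resulting plane and $j=3$.
\end{proof}

\subsection{Gaussian domination for the current}

For $i\ne k$ let $u_{ik}=m_k\omega_i$. This function averages the current over two opposite sides
of a plaquette spanned by $e_i$ and $e_k$:
\[
u_{ik}\big(x+\tfrac12e_i+\tfrac12e_k\big)=\tfrac12\chi(x)\big(n_i(x)-n_i(x+e_k)\big).
\]

\begin{prop}\label{prop:gauss}
For every real function $f$ on these plaquettes,
\[
\EE_N\big[\exp\langle f,u_{ik}\rangle\big]\le\exp\big(2\langle f,f\rangle\big).
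\]
In particular, $\EE_N[\langle f,u_{ik}\rangle^4]\le C\langle f,f\rangle^2$.
\end{prop}

\begin{proof}
The second claim follows from the first, applied to $\pm f/\langle f,f\rangle^{1/2}$.
For the first, we may take $i=1$ and $k=3$. Split $f$ into four parts according to the parities
of $x_1$ and $x_3$. By H\"older's inequality and translation invariance, it suffices to show that
\begin{equation}\label{eq:gauss}
\EE_N\Big[\exp\sum_xa(x)\big(n_1(x)-n_1(x+e_3)\big)\Big]\le\exp\Big(2\sum_xa(x)^2\Big)
\end{equation}
when the real function $a$ is supported on the sites with $x_1$ and $x_3$ even.

\smallskip
\noindent\textit{The transfer matrix.}
As in \cite{Sa}, a \textit{plug} is a subset of $(\ZZ/N\ZZ)^2$ with equally many sites of each color.
Condition \eqref{eq:flux} for $i=3$ says that the vertical dominoes between any two consecutive
floors form a plug. Consider the complex Hilbert space with the plugs as an orthonormal basis.
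Let $J$ send each plug to its complement. For an edge $e$ of $(\ZZ/N\ZZ)^2$, let $c_e$ send a plug $p$ to
$p\smallsetminus e$ if $e\subset p$, and to zero otherwise. The $c_e$ commute and $c_e^2=0$.
For complex edge weights $w$, put
\[
D(w)=\prod_e(1+w_ec_e),\qquad\text{so that}\quad D(w+w')=D(w)D(w').
\]
The $(p,p')$ entry of $D(w)J$ vanishes unless $p$ and $p'$ are disjoint. In that case it is the
weighted number of planar tilings of the complement of $p\cup p'$.
So $D(w)J$ is the transfer matrix of one floor, and it is a symmetric matrix. It follows that
\[
D(w)J\cdot D(w')J=D(w)D(w')^{\top}.
\]

To impose \eqref{eq:flux} for $i=1,2$, multiply the weight of a tiling by
$\exp\big(\ii\sum_{j=1,2}\alpha_j\sum_x\chi(x)n_j(x)\big)$ and average over $\alpha\in[0,2\pi]^2$.
This factor gives a horizontal edge $e$ a weight $\zeta_e$ of modulus one on even floors, and the
weight $\bar\zeta_e$ on odd floors. Write $D=D(\zeta)$.

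Fix an even $z$. Put $a_e=a(x_1,x_2,z)$ if $e$ joins $(x_1,x_2)$ to $(x_1+1,x_2)$, and
$a_e=0$ if $e$ is parallel to $e_2$. The floors $z$ and $z+1$ together have transfer matrix
\[
D(\zeta e^{a})\,D(\zeta e^{-a})^*=DW_zD^*,\qquad
W_z=D\big(\zeta(e^a-1)\big)\,D\big(\zeta(e^{-a}-1)\big)^* .
\]
Thus $|\cT_0(N)|$ times the left side of \eqref{eq:gauss} is the average over $\alpha$ of
$\Tr\prod_{z\text{ even}}(DW_zD^*)$.

\smallskip
\noindent\textit{The norm of $W_z$.}
The edges with $a_e\ne0$ are pairwise disjoint, so $W_z$ is a product of one factor for each such edge.
The factor of $e$ fixes the plugs which contain exactly one endpoint of $e$.
On the span of $p$ and $p\cup e$, where $p\cap e=\emptyset$, it has the matrix
\[
\begin{pmatrix}1+\beta\beta'&\zeta_e\beta\\ \bar\zeta_e\beta'&1\end{pmatrix},
\qquad \beta=e^{a_e}-1,\quad \beta'=e^{-a_e}-1 .
\]
Put $q=\beta+\beta'=-\beta\beta'=2(\cosh a_e-1)$. The determinant is $1$, and the squared moduli
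of the entries add up to $2+2q^2$. So the larger singular value $s$ satisfies $s-s^{-1}=\sqrt2\,q$, and
\[
s\le1+4(\cosh a_e-1)\le\cosh^4a_e\le\exp(2a_e^2).
\]
Hence $\prod_z\|W_z\|\le\exp(2\sum_xa(x)^2)$.

\smallskip
\noindent\textit{Conclusion.}
By H\"older's inequality for Schatten norms,
\[
\Big|\Tr\prod_{z\text{ even}}(DW_zD^*)\Big|=\Big|\Tr\prod_{z\text{ even}}(W_zD^*D)\Big|
\le\Tr\big[(D^*D)^{N/2}\big]\prod_{z\text{ even}}\|W_z\| .
\]
The case $a=0$ shows that the average of $\Tr[(D^*D)^{N/2}]$ over $\alpha$ is $|\cT_0(N)|$.
This proves \eqref{eq:gauss}.
\end{proof}

\section{A key example: closed cubes}\label{section:example}

A box $B$ is \textit{closed} in $\bt$ if no domino crosses its boundary, that is, if $\cR_B(\bt)=B$.
For a finite measure $\lambda$ on a coset of $\ZZ$, write
$\|\nabla\lambda\|=\sum_k|\lambda(k+1)-\lambda(k)|$. This bounds every atom of $\lambda$, and it does not
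increase under convolution with a probability measure.

\begin{example}\label{example:cube}
Tile the $3\times3\times2$ box with one vertical domino at the center, and with the two different
planar tilings of the surrounding ring on the two floors. Complete this to a tiling of $Q_4$ by vertical dominoes.
Each $2\times2\times2$ corner of the small box contains three dominoes in three different directions,
so the tiling admits a trit. Hence the law $\lambda_\circ$ of the centered twist of a closed cube
of side $4$ gives mass at least some $p>0$ to each of two consecutive values.

It follows that the $m$-fold convolution $\lambda_\circ^{*m}$ is a mixture of shifted binomial laws
$\operatorname{Bin}(m',\frac12)$, where $m'$ has law $\operatorname{Bin}(m,2p)$. These laws are unimodal,
with atoms at most $C(1+m')^{-1/2}$, and $\EE[(1+m')^{-1}]\le1/(2pm)$. Therefore
\begin{equation}\label{eq:smooth}
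\|\nabla\lambda_\circ^{*m}\|\le Cm^{-1/2}
\end{equation}
for all $m\ge1$.
\end{example}

We now show that closed cubes are frequent.

\begin{lemma}\label{lemma:closed}
Let $\ell\ge2$ be a power of $2$, with $\ell\le N/2$ in the case of the torus.
Under a reflection positive measure, $Q_\ell$ is closed with probability at least $6^{-\ell^3/2}$.
\end{lemma}

\begin{proof}
For an event $A$ determined by one half of $\theta$, reflection positivity applied to $1_A-\PP(A)$ gives
$\PP(A\cap\theta A)\ge\PP(A)^2$. So if a box is closed with probability $p$, its double across a face is closed
with probability at least $p^2$. Some domino has probability at least $1/6$.
Double it repeatedly until it becomes a translate of $Q_\ell$.
\end{proof}

Let $\cI_\ell$ be the $\sigma$-field of events invariant under translations by $\ell\ZZ^3$.
Under a bulk state, such an event can be approximated by local events, and these can be translated
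far away in any direction. Hence, up to null sets, \emph{$\cI_\ell$ is determined by the dominoes in any
half-space}. In particular, $\cI_\ell\subset\cF_B$ for every box $B$.

Let $\nu(B)$ be the number of closed cubes $x+Q_4\subset B$ with $x\in4\ZZ^3$.

\begin{lemma}\label{lemma:density}
There is an absolute constant $c_0>0$ such that, under every bulk state $\mu$, the ratio
$\nu(B)/|B|$ converges in $L^1$ as $B\to\infty$ to a limit which is almost surely at least $2c_0$.
\end{lemma}

\begin{proof}
Let $\varrho=\mu(Q_8\text{ is closed}\mid\cI_1)$ and $I=\{\varrho<6^{-256}\}$.
Up to null sets, $I$ is invariant under translations and mirrors, and is determined by any half-space.
If $\mu(I)>0$, applying reflection positivity to $1_IF$ shows that $\mu(\,\cdot\mid I)$ is
reflection positive. Lemma~\ref{lemma:closed} then gives $\EE_\mu[\varrho\mid I]\ge6^{-256}$,
a contradiction. So $\varrho\ge6^{-256}$ almost surely.

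For $x\in Q_4$, the cube $Q_8-x$ contains $Q_4$ and has a tiling in which $Q_4$ is closed: use vertical
dominoes on the four floors meeting $Q_4$ and horizontal ones elsewhere.
Let $T$ be the number of tilings of $Q_8$. Since $\cI_4\subset\cF_{Q_8-x}$,
\[
\mu(Q_4\text{ is closed}\mid\cI_4)\ge T^{-1}\mu(Q_8-x\text{ is closed}\mid\cI_4).
\]
The average of the right side over $x\in Q_4$ is $\varrho/T$. By the mean ergodic theorem,
$64\,\nu(B)/|B|$ converges to the left side.
\end{proof}

\section{Proof of the theorem on variance}\label{section:variance}

\begin{proof}[Proof of Theorem~\ref{theo:variance}]
We begin with the upper bound on the variance.
Let $\Delta=\sum_j\delta_j^2$, and let $\Gamma$ be the inverse of $-\Delta$ on functions of sum zero.
The current is a cycle and each $\omega_i$ has sum zero. Hence
$S_i=\sum_{j,k}\varepsilon_{ijk}\Gamma\delta_j\omega_k$ satisfies $\partial S=\omega$.
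Write $\nabla_j=\delta_jm_j$ for the centered difference. Proposition~\ref{prop:form} gives
\[
\Tw=\sum_{i,j,k}\varepsilon_{ijk}\langle m_1m_2m_3\,\omega_i,\ \Gamma\delta_j\omega_k\rangle
=\sum_{i,j,k}\varepsilon_{ijk}\langle u_{ik},\ \Gamma\nabla_ju_{ki}\rangle .
\]
Permutations of the coordinates exchange the six nonzero terms, up to sign. So it suffices to estimate
$\langle u_{21},\Gamma\nabla_3u_{12}\rangle$. Both $u_{21}$ and $u_{12}$ are defined on
$Y=\Lambda+(\frac12,\frac12,0)$.

Take the polynomials $F_r,K_r$, $r=1,2,4,\dots$, of Lemma~\ref{lemma:split} in the Appendix. Then
\[
\langle u_{21},\Gamma\nabla_3u_{12}\rangle=\sum_r\sum_{y\in Y}h_r(y),\qquad
h_r=\big(F_r(-\Delta)u_{21}\big)\cdot\big(K_r(-\Delta)\nabla_3u_{12}\big).
\]
We claim that $h_r$ is an odd density of range $3r$. The range follows from the degrees of the polynomials.
Translation covariance follows from \eqref{eq:symmetry}, because $h_r$ is quadratic in $\omega$.
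By \eqref{eq:symmetry} again, a mirror in the coordinate $x_j$ preserves the sign of $\omega_j$ and reverses
the other two components. It commutes with $\Delta$ and the $m_k$. For $j=1,2$ it thus reverses exactly one of
$u_{21},u_{12}$ and commutes with $\nabla_3$. For $j=3$ it reverses both and anticommutes with $\nabla_3$.
In every case $h_r$ changes sign.

The two factors of $h_r(y)$ have the form $\langle f,u_{21}\rangle$ and $\langle f',u_{12}\rangle$.
We may remove the constant Fourier mode from $f$ and $f'$, since $u_{21}$ and $u_{12}$ have sum zero.
The symbol of $\nabla_3$ is $\ii\sin k_3$, whose squared modulus is at most the symbol of $-\Delta$.
By Plancherel's formula and Lemma~\ref{lemma:split},
$\langle f,f\rangle\le Cr^{-3}$ and $\langle f',f'\rangle\le Cr^{-1}$.
The Cauchy--Schwarz inequality and Proposition~\ref{prop:gauss} now give
$\EE_N[h_r(y)^2]\le Cr^{-4}$. By Lemma~\ref{lemma:odd},
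\begin{equation}\label{eq:scale}
\EE_N\Big[\Big(\sum_{y\in Y}h_r(y)\Big)^2\Big]\le C(rN)^3r^{-4}=\frac{CN^3}{r}.
\end{equation}
The square roots are summable over $r=1,2,4,\dots$, so $\EE_N[\Tw^2]\le CN^3$.

Next we bound the atoms. Fix $M=\lfloor N/4\rfloor^3$ disjoint translates of $Q_4$, and let $\nu$ be the number
of those which are closed. Put $p=6^{-32}$. By Lemmas~\ref{lemma:RP} and \ref{lemma:closed},
$\EE_N[\nu\mid\Tw=0]\ge pM$. Since $\nu\le M$, this gives
\[
\PP_N(\nu\ge pM/2\mid\Tw=0)\ge p/2 .
\]
Apply Lemma~\ref{lemma:additive} to these cubes. The number $\nu$ is $\cG$-measurable, and the law of $\Tw$
given $\cG$ has $\lambda_\circ^{*\nu}$ as a convolution factor. By \eqref{eq:smooth},
\[
\tfrac p2\,\PP_N(\Tw=0)\le\PP_N(\Tw=0,\ \nu\ge pM/2)\le CN^{-3/2}.
\]
By Lemma~\ref{lemma:RP}, no atom is larger than the one at $0$. So all atoms are at most $CN^{-3/2}$.
This gives the lower bound on the variance and the upper bound on the probability of equal twists.

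Finally, by Chebyshev's inequality, half of the mass of $\Tw$ lies on at most $CN^{3/2}$ integers.
By the Cauchy--Schwarz inequality,
$\PP_N(\Tw=0)\ge\sum_k\PP_N(\Tw=k)^2\ge cN^{-3/2}$.
\end{proof}

The torus contains at least $N^3/(8|B|)$ disjoint translates of any box $B$.
So \eqref{eq:pythagoras} and Theorem~\ref{theo:variance} give
\begin{equation}\label{eq:boxbound}
\EE[X_B^2]\le C|B|
\end{equation}
under $\PP_N$. Since $X_B$ is a local function, the same bound holds under every bulk state.

\section{Proof of the main theorem on normal distribution}\label{section:main}

We first reduce both remaining theorems to a statement on characteristic functions. Put
\[
\varphi_B(\tau)=\EE\big[\exp\big(\ii\tau X_B/\sqrt{|B|}\big)\mid\cF_B\big].
\]

\begin{lemma}\label{lemma:criterion}
Consider a sequence of boxes $B\to\infty$, each with a measure $\PP$ which is some $\PP_N$ or a bulk state.
Let $s_B\ge0$ be a tight sequence of $\cF_B$-measurable random variables. Assume that
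\begin{enumerate}
\item[(a)] $\varphi_B(\tau)-\exp(-\tau^2s_B^2/2)\to0$ in probability, for every real $\tau$;
\item[(b)] $\PP(\nu(B)\ge c_0|B|)\to1$.
\end{enumerate}
Then $\PP(s_B\ge c)\to1$, and $d_B(s_B)\to0$ in probability.
\end{lemma}

\begin{proof}
Put $\lambda_B'(k)=\PP(X_B=k,\ \nu(B)\ge c_0|B|\mid\cF_B)$. Apply Lemma~\ref{lemma:additive} to the cubes
$x+Q_4\subset B$ with $x\in4\ZZ^3$. Together with \eqref{eq:smooth}, it gives
\begin{equation}\label{eq:smoothB}
\|\nabla\lambda_B'\|\le C/\sqrt{|B|}.
\end{equation}
By (b), the mass of $\lambda_B-\lambda_B'$ tends to zero in probability. By (a) and dominated convergence,
so does $\int|\varphi_B(\tau)-\exp(-\tau^2s_B^2/2)|\,e^{-|\tau|}\,d\tau$.
By tightness, it therefore suffices to treat a deterministic sequence of boundary conditions along which
these two quantities tend to zero and $s_B$ tends to a limit $s$.

Along such a sequence, $\lambda_B$ rescaled by $\sqrt{|B|}$ converges weakly to the centered normal law of
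variance $s^2$. By \eqref{eq:smoothB}, this law has a density bounded by an absolute constant, so $s\ge2c$.
Fix $\eta>0$ and cut the coset into intervals of $\lfloor\eta\sqrt{|B|}\rfloor$ points.
Replacing $\lambda_B'$ by its averages over these intervals changes it by at most $C\eta$ in $\ell^1$,
by \eqref{eq:smoothB}. The same is true of the Gaussian weights in the definition of $d_B(s_B)$.
By weak convergence, the two averaged sequences differ by $o(1)$ in $\ell^1$.
Thus $\limsup d_B(s_B)\le C\eta$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $v=\sup_B\EE_\mu[X_B^2]/|B|$. By \eqref{eq:boxbound}, $v\le C$.
Disjoint translates of any fixed box fill all but a vanishing fraction of a large cube.
Hence, by \eqref{eq:pythagoras},
\[
\eta_\ell:=v-\EE_\mu[X_{Q_\ell}^2]/\ell^3\to0\qquad\text{as }\ell\to\infty .
\]
Fix $\ell$, and apply Lemma~\ref{lemma:additive} to the cubes $B_i=x+Q_\ell\subset B$ with $x\in\ell\ZZ^3$.
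By \eqref{eq:pythagoras},
\begin{equation}\label{eq:G}
\limsup_{B\to\infty}\ \EE_\mu[G^2]/|B|\le\eta_\ell .
\end{equation}
By the mean ergodic theorem, $|B|^{-1}\sum_iV_{B_i}$ converges in $L^1$ to a limit $\sigma_\ell^2$.
This limit is $\cI_\ell$-measurable, and so it is $\cF_B$-measurable for every $B$. Moreover,
\[
V_B=\EE_\mu\Big[G^2+\sum_iV_{B_i}\ \Big|\ \cF_B\Big].
\]
Therefore $\limsup_{B\to\infty}\EE_\mu\big|V_B/|B|-\sigma_\ell^2\big|\le\eta_\ell$.
Since $\eta_\ell\to0$, the variables $V_B/|B|$ converge in $L^1$ to a limit $\sigma^2$, and
$\EE_\mu|\sigma^2-\sigma_\ell^2|\le\eta_\ell$. The limit is $\cF_B$-measurable for every $B$, and
$\EE_\mu[\sigma^2]=v$. It is translation invariant, because the position of $B$ was arbitrary.

Given $\cG$, the $X_{B_i}$ are independent and centered, and they are bounded in terms of $\ell$.
Taylor's formula gives
\[
\EE_\mu\Big[\exp\Big(\frac{\ii\tau X_B}{\sqrt{|B|}}\Big)\ \Big|\ \cG\Big]
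=\exp\Big(\frac{\ii\tau G}{\sqrt{|B|}}-\frac{\tau^2}{2|B|}\sum_iV_{B_i}\Big)+O_{\ell,\tau}\big(|B|^{-1/2}\big).
\]
Take the conditional expectation given $\cF_B$ and use \eqref{eq:G}. We obtain
\[
\limsup_{B\to\infty}\ \EE_\mu\big|\varphi_B(\tau)-\exp(-\tau^2\sigma^2/2)\big|
\le|\tau|\sqrt{\eta_\ell}+\tau^2\eta_\ell/2 .
\]
Letting $\ell\to\infty$ proves condition (a) of Lemma~\ref{lemma:criterion}, with $s_B=\sigma$.
Condition (b) follows from Lemma~\ref{lemma:density}. Hence $\sigma\ge c$ almost surely, and
$d_B(\sigma)\to0$ in probability.
\end{proof}

In a finite torus, we replace the two limits in this proof by the pigeonhole principle over scales.

\begin{proof}[Proof of Theorem~\ref{theo:finite}]
Suppose that the theorem fails for some $\epsilon$. Then, along a sequence $N\to\infty$, there are sets $E$ of
exceptional indices $j$ with $|E|\to\infty$. All limits below are taken along this sequence.
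Given uniformly bounded nondecreasing functions on these sets, we can pass to subsets, still with $|E|\to\infty$,
on which the oscillation of the functions tends to zero. Call this \emph{thinning}. We thin three times.
Write $B^j=Q_{2^j}$, so that $|B^j|=8^j$.

First, $v_j=8^{-j}\EE_N[X_{B^j}^2]$ is nondecreasing by \eqref{eq:pythagoras} and bounded by
\eqref{eq:boxbound}. Thin $E$ for this function and put $a=\min E$.
We call the dyadic cubes of side $2^a$ \textit{cells}, and write $X_i$ for the centered twist of the $i$th cell.

Second, $w_j=8^{-a}\EE_N\big[X_i^2\,1_{\{X_i^2\le8^j\}}\big]$ is nondecreasing and bounded.
Thin $E$ again, and put $b=\min E$ and $b'=\max E$. Then keep only the middle third of $E$, so that
$j-b\to\infty$ and $b'-j\to\infty$ uniformly for $j\in E$. Write $X_i=X_i'+X_i''+X_i'''$, where the three terms
are the restrictions of $X_i$ to the events
\[
X_i^2\le8^b,\qquad 8^b<X_i^2\le8^{b'},\qquad 8^{b'}<X_i^2 .
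\]

Third, let $U_i$ be the conditional variance of $X_i'$ given the dominoes not contained in the $i$th cell.
For a union of cells $B$, let $y(B)\ge0$ be defined by $y(B)^2=|B|^{-1}\sum U_i$, with the sum taken over the cells of $B$.
Then $\EE_N[y(B)^2]\le C$. For $j\ge a$, the numbers $z_j=\EE_N[y(B^j)]$ are bounded, and they are nondecreasing by
concavity of the square root. After thinning once more, we can choose $j\in E$ with $2^{j+1}<N$ and $z_{j+1}-z_j\to0$.

Let $y_1,\dots,y_8$ be the values of $y$ on the eight dyadic subcubes of $B^{j+1}$, with $y_1=y(B^j)$.
Their quadratic mean exceeds their arithmetic mean by a quantity of expectation $z_{j+1}-z_j$.
Since the $y_l$ are tight, it follows that $y_1-y_2\to0$ in probability.
The variable $y_2$ depends only on dominoes meeting a cube disjoint from $B^j$, so it is
$\cF_{B^j}$-measurable.

We verify the hypotheses of Lemma~\ref{lemma:criterion} for $B=B^j$ and $s_B=y_2$.
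Apply Lemma~\ref{lemma:additive} to the cells of $B$, and let a tilde denote centering given $\cG$. Then
\[
X_B=G+\sum_i\widetilde X_i'+\sum_i\widetilde X_i''+\sum_i\widetilde X_i''' .
\]
Three of these four terms are negligible:
\begin{gather*}
\EE_N[G^2]=8^j(v_j-v_a)=o(8^j),\qquad
\EE_N\Big[\Big(\sum_i\widetilde X_i''\Big)^2\Big]\le8^j(w_{b'}-w_b)=o(8^j),\\
\EE_N\Big|\sum_i\widetilde X_i'''\Big|\le2\cdot8^{j}\,v_a\,8^{-b'/2}=o(8^{j/2}).
\end{gather*}
Given $\cG$, the $\widetilde X_i'$ are independent, are bounded by $2\cdot8^{b/2}=o(8^{j/2})$, and have total variance
$8^jy_1^2$. So the conditional characteristic function of $8^{-j/2}\sum_i\widetilde X_i'$ is
$\exp(-\tau^2y_1^2/2)+o(1)$ in probability. Since $y_1-y_2\to0$, condition (a) follows.

For (b), pass to a subsequence along which $\PP_N$ converges to a bulk state $\mu$. By convexity,
$\EE_N[(2c_0-8^{-l}\nu(B^l))_+]$ is nonincreasing in $l\ge2$. As $j\to\infty$, for each fixed $l\ge2$ we get
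\[
\limsup\ \EE_N\big[(2c_0-8^{-j}\nu(B^j))_+\big]\le\EE_\mu\big[(2c_0-8^{-l}\nu(B^l))_+\big].
\]
The right side tends to zero as $l\to\infty$, by Lemma~\ref{lemma:density}. This proves (b).
Lemma~\ref{lemma:criterion} now shows that $j$ is eventually not exceptional, a contradiction.
\end{proof}

\begin{remark}\label{remark:open}
We showed that the term $G$ is small by comparing a box with still larger boxes.
For the whole torus there is no larger region to compare with. Our estimates bound the variance of $G$ by $CN^3$,
but they do not show that it is negligible. A box with a flat boundary presents a further difficulty.
It has mirrors only at its central planes, so the proof of Lemma~\ref{lemma:odd} does not apply to it.
\end{remark}

\section{Appendix: Splitting the Green function into scales}

The symbol of $-\Delta$ is $\psi(k)=4\sum_j\sin^2(k_j/2)\in[0,12]$, where $k$ runs over
$\frac{2\pi}N\ZZ^3\cap(-\pi,\pi]^3$. As in \cite{Ba}, we obtain kernels of finite range from Chebyshev polynomials.

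\begin{lemma}\label{lemma:split}
There are real polynomials $F_r,K_r$ of degree at most $3r-2$, indexed by $r=1,2,4,\dots$, such that
$\sum_rF_r(t)K_r(t)=1/t$ for $0<t\le12$, and
\[
N^{-3}\sum_{k\ne0}F_r(\psi(k))^2\le Cr^{-3},\qquad
N^{-3}\sum_{k\ne0}\psi(k)\,K_r(\psi(k))^2\le Cr^{-1}.
\]
\end{lemma}

\begin{proof}
Write $t=12\sin^2\phi$ with $0\le\phi\le\pi/2$, and put
\[
F_r(t)=\Big(\frac{\sin r\phi}{r\sin\phi}\Big)^2,\qquad K_r=\frac{r^2}{12}\,F_r\,(F_r+F_{2r}).
\]
Since $\cos2r\phi$ is a polynomial of degree $r$ in $\cos2\phi=1-t/6$, the function $F_r$ is a polynomial of
degree $r-1$. On $(0,12]$ we have
\[
F_1=1,\qquad 0\le F_{2r}\le F_r\le\min\Big(1,\frac{12}{r^2t}\Big),\qquad
F_r-F_{2r}=F_r\sin^2r\phi=\frac{r^2t}{12}F_r^2 .
\]
Thus $tF_rK_r=F_r^2-F_{2r}^2$, and the sum over $r$ telescopes to $1$.

Since $\psi(k)\ge c|k|^2$, comparison with an integral gives
\[
N^{-3}\sum_{k\ne0}F_r(\psi(k))^2\le C\int_{\RR^3}\min\big(1,(r|k|)^{-4}\big)\,d^3k=Cr^{-3}.
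\]
The second bound follows from the first, because $tK_r^2\le r^4tF_r^4/36\le r^2F_r^2/3$.
\end{proof}

\end{document}
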